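\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathtools,stmaryrd}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Sw}{\mathsf{Sw}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\res}{\mathop{\rm res}}
\newcommand{\restr}[2]{\mathop{\big\lfloor_{{#1}\to {#2}}}}
\newcommand{\set}[1]{\llbracket {#1} \rrbracket}

\title[Log topological recursion and the heat operator]{The $x-y$ swap for log topological recursion through the heat operator}
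\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof of the theorem of Alexandrov, Bychkov, Dunin-Barkowski, Kazarian, and Shadrin that logarithmic topological recursion obeys the universal $x-y$ swap relation, for spectral curves of any genus. Lagrange inversion reduces the formal properties of the swap to the curve $y=x$, where the swap is a heat operator followed by a reflection. The $x-y$ swap theorem for the original topological recursion is a special case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Topological recursion and the \texorpdfstring{$x-y$}{x-y} swap}

Topological recursion~\cite{EO} produces symmetric differentials $\omega^{(g)}_n$ from a compact Riemann surface $\Sigma$ and two functions $x$ and $y$ on it. Exchanging $x$ and $y$ gives a second family $\omega^{\vee,(g)}_n$, and a universal sum over graphs expresses it through the first one. This relation was conjectured in~\cite{BCGLS}. Hock obtained it in genus zero under an additional hypothesis~\cite{Hock1} and found the form used below~\cite{Hock2}. For meromorphic $x$ and $y$ it is a theorem of~\cite{ABDKS1}.

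If only $dx$ and $dy$ are meromorphic, the recursion has to be corrected at certain logarithmic singularities. Following examples of Hock~\cite{Hock3}, the corrected recursion, called \emph{logarithmic topological recursion} (LogTR), was defined in~\cite{ABDKS3}. The main theorem of that paper, \cite[Theorem~2.8]{ABDKS3}, says that LogTR obeys the same swap relation. Our goal is to prove this theorem in full generality by elementary means.

\subsection{Earlier proofs}

The proof in~\cite{ABDKS3} analyzes the poles of $dx$ and $dy$ case by case, using divisibility lemmas from~\cite{BDKS}. It takes three facts from~\cite{ABDKS1}: the swap creates no poles on the diagonals, it is invertible, and it exchanges regularity with the loop equations. These facts carry most of the difficulty. They are established in \emph{op.~cit.} by means of vertex operators in the Fock space and an auxiliary family of mixed correlation differentials.

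In~\cite{ABDKS2} the swap is rewritten as a formal Gaussian integral transform of extended $2n$-point functions, in the spirit of~\cite{KM}. This requires a calculus of such integrals for an arbitrary pair $(x,y)$. The shortest route to the theorem that we know of goes through the generalized topological recursion of~\cite{ABDKS4}, which is built to be compatible with the swap and is then compared with LogTR. This route, too, takes the formal properties of the swap from~\cite{ABDKS1,ABDKS2}.

\subsection{The approach of this paper}

Our main observation is that the formal properties of the swap need to be checked only for $y=x$. By Lagrange inversion, the difference $y-x$ can be moved from the spectral curve into the one-point differential. For $y=x$ the swap acts on the $2n$-point functions by the operator $\exp\big(\frac\hbar2\sum_i(\partial_{x_i^+}^2-\partial_{x_i^-}^2)\big)$, followed by the exchange $x_i^+\leftrightarrow x_i^-$. The $2n$-point functions are characterized by skew-symmetry and one residue condition, and this operator visibly preserves both. We get at once the regularity on the diagonals, the involutivity, and the identity behind the quadratic loop equation.

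After that we only have to apply the swap to differentials that are \emph{regular} at a given point. The opposite and harder direction, the cancellation of poles, follows from involutivity. The external inputs are the Cauchy determinant, the Lagrange formula, the fact that power sums generate the symmetric functions, and basic properties of meromorphic forms.

Several ingredients come from earlier work. The statements collected in Proposition~\ref{prop:formal} are known from~\cite{ABDKS1,ABDKS2}; what we contribute is their proof. The $2n$-point functions are those of~\cite{ABDKS2}, and the heat operator is the case $y=x$ of the transform considered there. Heat equations of this kind are also familiar in random matrix theory, see~\cite{Guhr}. Lemma~\ref{lem:boson} is a version of Stembridge's description of supersymmetric polynomials~\cite{Stem}. The idea of determining the recursion by the regularity of its dual is from~\cite{ABDKS1,ABDKS4}. The two parts of Lemma~\ref{lem:poles} follow~\cite[Lemma~3.4]{ABDKS4} and~\cite[Lemma~5.5]{ABDKS3}, respectively. All of these are proved below in the form we need.

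\subsection{Organization of the paper}

Section~\ref{sec:main} contains the definitions and the statement of the theorem. Section~\ref{sec:formal} deals with the formal properties of the swap and does not involve any recursion. The theorem is proved in Section~\ref{sec:proof}.

\subsection{Notation}
\begin{itemize}
\item $\set n=\{1,\dots,n\}$, $z_I=\{z_i\}_{i\in I}$, $x_i=x(z_i)$, and $y_i=y(z_i)$.
\item $[u^k]$ takes the coefficient of $u^k$, and $\restr{u}{v}$ substitutes $v$ for $u$. Both act on everything to their right.
\item $\cS(u)=(e^{u/2}-e^{-u/2})/u$.
\item The \emph{order} of $\omega^{(g)}_n$ is $2g-2+n$. Differentials of positive order are called \emph{stable}.
\end{itemize}

\section{Definitions and main theorem}\label{sec:main}

\subsection{Spectral curves and systems of differentials}

Let $\Sigma$ be a compact connected Riemann surface with a choice of $\mathfrak A$-cycles, and let $B$ be the Bergman kernel with vanishing $\mathfrak A$-periods. Let $dx$ and $dy$ be nonzero meromorphic $1$-forms with simple zeros, each of them regular and nonvanishing at the zeros of the other. Their residues and periods are arbitrary.

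A point has \emph{type} $(r,s)$ if $dx$ and $dy$ have orders $r-1$ and $s-1$ there. Our assumptions leave the following possibilities:
\begin{itemize}
\item type $(1,1)$; such points are called \emph{ordinary};
\item types $(2,1)$ and $(1,0)$, that is, the zeros of $dx$ and the \emph{LogTR-vital} singularities of $y$; these points form a set $P$;
\item types $(1,2)$ and $(0,1)$, which form the analogous set $P^\vee$ for the pair $(y,x)$;
\item types with $r+s\le0$.
\end{itemize}

A \emph{system} on $(\Sigma,x,y)$ is a collection $\omega=\{\omega^{(g)}_n\}_{g\ge0,n\ge1}$ with $\omega^{(0)}_1=-y\,dx$ and $\omega^{(0)}_2=B$, whose stable members are symmetric meromorphic $n$-differentials with poles only along divisors $z_i=c$, where $c$ is not ordinary. In particular, they have no poles on the diagonals. A system is \emph{regular at $c$} if none of its stable members has a pole along $z_1=c$.

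\subsection{Logarithmic topological recursion}

\begin{definition}\label{def:logtr}
A system satisfies the \emph{local condition} at $c\in P$ if the following holds.
\begin{itemize}
\item Let $c$ be a zero of $dx$, with the local deck transformation $\sigma$ of $x$. Then for all $g,n\ge0$ the expressions
\begin{gather}
\omega^{(g)}_{n+1}(z,z_{\set n})+\omega^{(g)}_{n+1}(\sigma z,z_{\set n}),\label{eq:lle}\\
\omega^{(g-1)}_{n+2}(z,\sigma z,z_{\set n})+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=\set n}}\omega^{(g_1)}_{|I|+1}(z,z_I)\,\omega^{(g_2)}_{|J|+1}(\sigma z,z_J)\label{eq:qle}
\end{gather}
are holomorphic at $z=c$ and vanish there to order at least one and two, respectively. These are the linear and quadratic \emph{loop equations}.
\item Let $c$ be of type $(1,0)$, with $\res_c dy=1/\alpha$. Then the stable differentials with $n\ge2$ have no pole along $z_1=c$, and for $g\ge1$ the form
\begin{equation}\label{eq:vital}
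\omega^{(g)}_1+dx\,[\hbar^{2g}]\frac1{\cS(\alpha\hbar\partial_x)}\,y
\end{equation}
is holomorphic at $c$.
\end{itemize}
A system satisfies \emph{LogTR} if it satisfies the local condition at every point of $P$, is regular at all other points, and its stable members have vanishing $\mathfrak A$-periods.
\end{definition}

\begin{remark}
This is \cite[Definition~2.5]{ABDKS3}, with the logarithmic projection property spelled out in terms of poles and periods. Indeed, the local conditions rule out residues, and a form $\theta$ with no residues and no $\mathfrak A$-periods is the sum of $\res_{z'=c}\theta(z')\int_c^{z'}B$ over its poles $c$. In~\eqref{eq:vital} one can replace $y$ by $\alpha^{-1}\log z$ for any local coordinate $z$ centered at $c$. The branch of $y$ is irrelevant, since a constant shift of $y$ changes~\eqref{eq:qle} by a multiple of $dx$ times~\eqref{eq:lle}.
\end{remark}

\begin{lemma}\label{lem:unique}
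Suppose that two systems satisfy the local condition at $c\in P$ and agree in all orders below $2g-2+n>0$. Then the difference $\delta$ of their members $\omega^{(g)}_n$ has no pole along $z_1=c$.
\end{lemma}

\begin{proof}
For type $(1,0)$ the principal part is prescribed. At a zero of $dx$, subtracting the loop equations for the two systems shows that the forms $\delta(z)+\delta(\sigma z)$ and $y(\sigma z)\delta(z)+y(z)\delta(\sigma z)$ are holomorphic and vanish at $c$. Hence so does $(y(\sigma z)-y(z))\delta(z)$, and the first factor has a simple zero.
\end{proof}

A holomorphic form with no $\mathfrak A$-periods is zero, so at most one system satisfies LogTR.

\subsection{\texorpdfstring{$x-y$}{x-y} swap relation}

For a system $\omega$ define its \emph{swap} $\Sw\,\omega=\{\omega^{\vee,(g)}_n\}$ by
\begin{align}\label{eq:swap}
\frac{\omega^{\vee,(g)}_n(z_{\set n})}{\prod_{i=1}^n dy_i}
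={}&-\delta_{(g,n),(0,1)}x_1+(-1)^n[\hbar^{2g}]\sum_\Gamma\frac{\hbar^{2g(\Gamma)}}{|\Aut(\Gamma)|}
\prod_{i=1}^n\bigg(\sum_{k\ge0}\partial_{y_i}^k[u_i^k]\frac{dx_i}{dy_i}\bigg)
\\\notag
&\prod_{i=1}^n\frac1{u_i}\exp\bigg(u_iy_i+u_i\cS(\hbar u_i\partial_{x_i})\sum_{h\ge0}\hbar^{2h}\frac{\omega^{(h)}_1(z_i)}{dx_i}\bigg)
\\\notag
&\prod_{e\in E(\Gamma)}\bigg(\prod_{j=1}^{|e|}\restr{\tilde z_j}{z_{e(j)}}u_{e(j)}\cS(\hbar u_{e(j)}\partial_{\tilde x_j})\bigg)
\sum_{h\ge0}\hbar^{2h}\frac{\tilde\omega^{(h)}_{|e|}(\tilde z_{\set{|e|}})}{\prod_{j=1}^{|e|}d\tilde x_j}.
\end{align}
Here
\begin{itemize}
\item $\Gamma$ runs over the connected graphs on the vertex set $\set n$ whose multiedges $e$ have $|e|\ge2$ legs, and $g(\Gamma)$ is the first Betti number.
\item The $j$-th leg of $e$ is attached to the vertex $e(j)$. Several legs may share a vertex, and automorphisms may permute such legs.
\item $\tilde\omega^{(h)}_{|e|}=\omega^{(h)}_{|e|}$, except that $\tilde\omega^{(0)}_2=B-\frac{d\tilde x_1d\tilde x_2}{(\tilde x_1-\tilde x_2)^2}$ if $e(1)=e(2)$.
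\end{itemize}
We write $\Sw^\vee$ for the same operation with $x$ and $y$ exchanged.

\begin{theorem}[{\cite[Theorem~2.8]{ABDKS3}}]\label{thm:main}
If $\omega$ satisfies LogTR on $(\Sigma,x,y)$, then $\Sw\,\omega$ is the system that satisfies LogTR on $(\Sigma,y,x)$.
\end{theorem}

\begin{remark}
If $x$ and $y$ are meromorphic, there are no LogTR-vital points, and this is \cite[Theorem~1.14]{ABDKS1}. We do not use that theorem.
\end{remark}

\section{Formal properties of the swap}\label{sec:formal}

\subsection{Disconnected form of the swap}

Put $\omega_n=\sum_{g\ge0}\hbar^{2g-2+n}\omega^{(g)}_n$. Define the disconnected correlators and their regularized values on the diagonal by
\begin{align}
W_n(z_{\set n})&=\frac1{dx_1\cdots dx_n}\sum_{\pi}\prod_{I\in\pi}\omega_{|I|}(z_I),\qquad W_0=1,\\
Q_n(z_0;z_{\set n})&=\frac12\lim_{z\to z_0}\bigg(W_{n+2}(z_0,z,z_{\set n})-\frac{W_n(z_{\set n})}{(x_0-x(z))^2}\bigg),
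\end{align}
where $\pi$ runs over the partitions of $\set n$. The $W_n$ determine the $\omega_n$. We write $W^\vee_n$ and $Q^\vee_n$ for the same expressions built from $\Sw\,\omega$, with $y$ in place of $x$.

Let $a_i=\hbar u_i$ and $x_i^\pm=x_i\pm a_i/2$, and let $\int_i$ be the integral from $x_i^-$ to $x_i^+$, expanded in $a_i$. Thus $\int_i\theta=a_i\cS(a_i\partial_{x_i})\frac{\theta(z_i)}{dx_i}$ for a $1$-form $\theta$. Set
\begin{equation}\label{eq:E}
E_n=\frac1{a_1\cdots a_n}\exp\bigg(\sum_{k\ge1}\frac1{k!}\sum_{i_1,\dots,i_k=1}^n\int_{i_1}\!\cdots\int_{i_k}\tilde\omega_k\bigg),
\qquad V_n=e^{\sum_iu_iy_i}E_n,
\end{equation}
where the tilde means that $\frac{dx\,dx'}{(x-x')^2}$ is subtracted when $k=2$ and $i_1=i_2$. Since $\int_i\theta=a_i\theta/dx_i+O(a_i^3)$, we have
\begin{equation}\label{eq:WQ}
W_n=[a_1^0\cdots a_n^0]E_n,\qquad Q_n=[a_0^1a_1^0\cdots a_n^0]E_{n+1},
\end{equation}
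where the variables of $E_{n+1}$ are numbered from $0$ to $n$.

Each coefficient of $V_n$ in $\hbar$ is a Laurent polynomial in the $u_i$. The polar part of $V_n$ in $u_i$ is $V_{n-1}/(\hbar u_i)$, which does not depend on $z_i$. For $b_1,b_2$ independent of the point $z$, define
\begin{equation}\label{eq:F}
\cF_y\bigg(\frac{b_1+b_2x}{u}+\sum_{k\ge0}u^kG_k(z)\bigg)=b_1x+\frac{b_2x^2}2+\sum_{k\ge0}\partial_y^k\Big(\frac{dx}{dy}G_k\Big),
\end{equation}
and let $\cF_{y_i}$ be this operator acting in $(z_i,u_i)$. Expanding the exponential in~\eqref{eq:E} gives the sum over all graphs, connected or not, and the Euler formula for $g(\Gamma)$ matches the powers of $\hbar$. Therefore~\eqref{eq:swap} is equivalent to
\begin{equation}\label{eq:swapdisc}
W^\vee_n=(-1)^n\cF_{y_1}\cdots\cF_{y_n}V_n .
\end{equation}
The term $-x_1$ in~\eqref{eq:swap} comes from $\cF_y(1/u)=x$.

Fix an ordinary point $o$. From now on we use the branches of $x$ and $y$ that vanish at $o$, and their analytic continuations.

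\begin{proposition}\label{prop:formal}
For any system $\omega$ on $(\Sigma,x,y)$:
\begin{enumerate}[\upshape(a)]
\item $\Sw\,\omega$ is a system on $(\Sigma,y,x)$;
\item $\Sw^\vee\Sw\,\omega=\omega$;
\item $Q^\vee_n=(-1)^n\hbar^{-1}\cF_{y_0}\cF_{y_1}\cdots\cF_{y_n}(x_0V_{n+1})$.
\end{enumerate}
\end{proposition}

We prove it in Section~\ref{sec:reduction}, after two lemmas on formal series.

\subsection{The heat operator}

Here $x_i^\pm$ are independent formal variables, $x_i=(x_i^++x_i^-)/2$, and $a_i=x_i^+-x_i^-$. Let $R=\C[[\hbar,t]]$. We consider power series in $\hbar$ and $t$ whose coefficients are power series in the $x_i^\pm$ divided by products of the differences $x_i^+-x_j^-$.

\begin{definition}
A sequence of such series $\Psi_n(x^+_{\set n},x^-_{\set n})$ with $\Psi_0=1$ is \emph{admissible} if each $\Psi_n$ is skew-symmetric in $x^+_{\set n}$ and in $x^-_{\set n}$, and $\Psi_n-\Psi_{n-1}/a_n$ has no pole along $a_n=0$.
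\end{definition}

The basic example is the Cauchy determinant
\begin{equation}\label{eq:cauchy}
C_n=\det\bigg(\frac1{x_i^+-x_j^-}\bigg)_{i,j=1}^n
=\frac1{a_1\cdots a_n}\prod_{i<j}\frac{(x_i^+-x_j^+)(x_i^--x_j^-)}{(x_i^+-x_j^-)(x_i^--x_j^+)}.
\end{equation}
Put $\int_D=\sum_i\int_i$. This operation depends only on the divisor $D=\sum_i\big((x_i^+)-(x_i^-)\big)$.

\begin{lemma}\label{lem:boson}
The admissible sequences are exactly the sequences
\begin{equation}\label{eq:Psi}
\Psi_n[\eta]=C_n\exp\bigg(\sum_{k\ge1}\frac1{k!}\int_D\!\cdots\int_D\eta_k\bigg),
\end{equation}
where the $\eta_k\in R[[x_1,\dots,x_k]]\,dx_1\cdots dx_k$ are symmetric.
\end{lemma}

\begin{proof}
The exponential in~\eqref{eq:Psi} is symmetric in each group of variables, and setting $a_n=0$ removes the $n$-th pair from $D$. So $\Psi[\eta]$ is admissible.

Conversely, let $\Psi$ be admissible. By skew-symmetry all poles of $\Psi_n$ are simple, and $\Psi_n\prod_{i,j}(x_i^+-x_j^-)$ is divisible by the Vandermonde determinants in $x^+$ and in $x^-$. Hence $\tau_n=\Psi_n/C_n$ is a power series. It is symmetric in each group of variables, and taking the residue at $a_n=0$ gives $\tau_n|_{x_n^+=x_n^-}=\tau_{n-1}$. In particular, the series $\tau_n|_{x^-=0}$ define a symmetric function of $x^+$. We write it as a series $f(p_1,p_2,\dots)$ in the power sums, with $f(0)=1$.

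Put $p_l(D)=\sum_i\big((x_i^+)^l-(x_i^-)^l\big)=\int_Dd(x^l)$ and $\rho_n=\tau_n-f(p_1(D),p_2(D),\dots)$. The $\rho_n$ have the same symmetry and cancellation properties as the $\tau_n$. We show by induction on $m$ that all $\rho_n$ vanish if $x_j^-=0$ for $j>m$. For $m=0$ this is the definition of $f$. Let $n\ge m\ge1$ and restrict to $x^-_j=0$ for $j>m$. The substitution $x_i^+=x_m^-$ cancels these two variables, so it gives zero by the induction hypothesis. Thus the restriction of $\rho_n$ is divisible by $\prod_{i=1}^n(x_i^+-x_m^-)$ and has no terms of degree less than $n$. But $\rho_n$ is obtained from $\rho_N$, for any $N>n$, by setting the extra variables to zero. So all the restrictions vanish.

Thus $\tau_n=f(p_1(D),p_2(D),\dots)$. Write $\log f=\sum_k\frac1{k!}\sum c_{l_1,\dots,l_k}p_{l_1}\cdots p_{l_k}$ with symmetric coefficients. Then~\eqref{eq:Psi} holds with $\eta_k=\sum c_{l_1,\dots,l_k}d(x_1^{l_1})\cdots d(x_k^{l_k})$.
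\end{proof}

Define
\begin{equation}\label{eq:heat}
H_n=\exp\bigg(\frac\hbar2\sum_{i=1}^n\big(\partial_{x_i^+}^2-\partial_{x_i^-}^2\big)\bigg)=\prod_{i=1}^ne^{\hbar\partial_{x_i}\partial_{a_i}},
\qquad
\Psi^\vee_n=(-1)^n\restr{a}{-a}H_n\Psi_n .
\end{equation}

\begin{lemma}\label{lem:heat}
If $\Psi$ is admissible, then so is $\Psi^\vee$, and $\Psi^{\vee\vee}=\Psi$.
\end{lemma}

\begin{proof}
The first expression for $H_n$ shows that it preserves skew-symmetry. The second one gives $H_n(\Psi_{n-1}/a_n)=(H_{n-1}\Psi_{n-1})/a_n$, because $\Psi_{n-1}/a_n$ does not depend on $x_n$. Derivatives create no new polar divisors, so $\{H_n\Psi_n\}$ is admissible. The reflection $a\to-a$ exchanges $x^+$ and $x^-$, and together with the sign $(-1)^n$ it also preserves admissibility. Finally, it conjugates $H_n$ to $H_n^{-1}$.
\end{proof}

\subsection{Reduction to the curve \texorpdfstring{$y=x$}{y=x}}\label{sec:reduction}

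Let $\cF_x$ be the operator~\eqref{eq:F} for $y=x$.

\begin{lemma}\label{lem:lagrange}
Let $x$ and $y$ be related by $x=y+\phi(x)$, where $\phi\in\hbar x R[[x]]$. Then
\begin{equation}
\cF_yF=\restr{x}{y}\cF_x\big(e^{u\phi(x)}F\big)
\end{equation}
for any $F$ as in~\eqref{eq:F}.
\end{lemma}

\begin{proof}
The Lagrange formula~\cite[\S7.32]{WW} states that
\begin{equation}
f(x)=f(y)+\sum_{j\ge1}\frac1{j!}\,\partial_y^{j-1}\big(\phi(y)^jf'(y)\big).
\end{equation}
For $f=b_1x+b_2x^2/2$ this is the assertion for $F=f'/u$. Applying $\partial_y^{k+1}$ for an arbitrary $f$ gives the assertion for $F=u^kf'$. In each order in $\hbar$ the latter is an identity between differential operators acting on $f'$. So it holds for all coefficients $G_k$, including those with poles on the diagonals.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:formal}]
Formula~\eqref{eq:swap} gives $\omega^{\vee,(0)}_1=-x\,dy$ and $\omega^{\vee,(0)}_2=B$. In the stable cases it is a finite expression in which $x$ and $y$ enter only through $dx$ and $dy$. So it defines symmetric meromorphic differentials, whose poles can lie only at non-ordinary points and on the diagonals. For (a) we have to exclude the diagonals. By analytic continuation, it is enough to check this, as well as (b) and (c), for the germs at $(o,\dots,o)$. We use $x$ as the local coordinate.

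\emph{Step 1: deformation.} Replace $y$ by $y_\epsilon=x+\epsilon(y-x)$ and $\omega^{(0)}_1$ by $-y_\epsilon dx$, and keep the other differentials. In each order in $\hbar$, after clearing the denominators $x_i-x_j$, statement (a) says that certain linear combinations of Taylor coefficients vanish. Once (a) is known, the same applies to (b) and (c). These combinations are rational functions of $\epsilon$ with a pole only where $y_\epsilon'(0)=0$, so they are regular at $\epsilon=0$ and at $\epsilon=1$. It therefore suffices to treat $\epsilon$ as a formal variable. The substitution $\epsilon=\hbar t$ is injective on series in $\hbar$ and $\epsilon$. After making it we may assume that $x=y+\phi(x)$ as in Lemma~\ref{lem:lagrange}.

\emph{Step 2: the admissible sequence of a system.} Write
\begin{equation}\label{eq:eta}
\omega_k=\eta_k-\delta_{k,1}\frac{x_1\,dx_1}\hbar+\delta_{k,2}\frac{dx_1dx_2}{(x_1-x_2)^2}.
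\end{equation}
The $\eta_k$ are power series over $R$; let $\Psi=\Psi[\eta]$. We have $\int_ix\,dx=a_ix_i$, and for $i\ne j$ the exponential of $\int_i\int_j\frac{dx\,dx'}{(x-x')^2}$ is the cross-ratio in~\eqref{eq:cauchy}. So, expanding in the $a_i$, we get
\begin{equation}\label{eq:EPsi}
E_n=e^{-\sum_ia_ix_i/\hbar}\,\Psi_n,\qquad V_n=e^{-\sum_iu_i\phi(x_i)}\,\Psi_n .
\end{equation}
By Lemma~\ref{lem:lagrange}, applying $\cF_{y_i}$ to $V_n$ or to $x_iV_n$ amounts to applying $\cF_{x_i}$ to $\Psi_n$ or to $x_i\Psi_n$, and then renaming $x_i$ to $y_i$.

\emph{Step 3: $\cF_x$ is the heat operator.} In each pair of variables, $\Psi_n$ has the form $\psi=b/a+\sum_{k\ge0}a^k\psi_k(x)$, with $b$ independent of $x$. For such a series
\[
e^{\hbar\partial_x\partial_a}\psi=\frac ba+\sum_k\hbar^k\partial_x^k\psi_k+a\sum_kk\hbar^{k-1}\partial_x^{k-1}\psi_k+O(a^2).
\]
Multiply this by $e^{ax/\hbar}$, recall that $a=\hbar u$, and use $\partial_x^k(x\psi_k)=x\partial_x^k\psi_k+k\partial_x^{k-1}\psi_k$. For $\psi^\vee=-\restr{a}{-a}e^{\hbar\partial_x\partial_a}\psi$ we obtain
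\begin{equation}\label{eq:key}
e^{-ax/\hbar}\psi^\vee=\frac ba-\cF_x\psi+\frac a\hbar\,\cF_x(x\psi)+O(a^2).
\end{equation}

\emph{Step 4: conclusion.} By Lemmas~\ref{lem:heat} and~\ref{lem:boson}, $\Psi^\vee=\Psi[\eta^\vee]$ for some power series $\eta^\vee_k$. Rename the variables $x_i$ in them to $y_i$, and define differentials $\omega'_k$ from $\eta_k^\vee$ by~\eqref{eq:eta} with $y$ in place of $x$. As in~\eqref{eq:EPsi}, their series~\eqref{eq:E} in the coordinate $y$ is $E'_n=e^{-\sum_ia_iy_i/\hbar}\Psi^\vee_n$. Now apply~\eqref{eq:key} in each pair of variables and use~\eqref{eq:WQ} and Step~2:
\[
W'_n=(-1)^n\cF_{y_1}\cdots\cF_{y_n}V_n,\qquad
Q'_n=(-1)^n\hbar^{-1}\cF_{y_0}\cdots\cF_{y_n}(x_0V_{n+1}).
\]
By~\eqref{eq:swapdisc} the first equality says that $\omega'=\Sw\,\omega$. This proves (a), since the $\eta^\vee_k$ have no poles. The second equality is (c).

We have shown that the admissible sequence of $\Sw\,\omega$ is $\Psi^\vee$. The pair $(y,x)$ is again of the form required in Lemma~\ref{lem:lagrange}, so the sequence of $\Sw^\vee\Sw\,\omega$ is $\Psi^{\vee\vee}=\Psi$. By~\eqref{eq:WQ} and~\eqref{eq:EPsi} the sequence determines the system, which proves (b).
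\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

In Sections~\ref{sec:lead}--\ref{sec:poles}, $\omega$ is an arbitrary system and $\omega^\vee=\Sw\,\omega$. When we study the dependence on one variable, the others are fixed at distinct ordinary points.

\subsection{Leading term and periods}\label{sec:lead}

Expand the exponentials in the second line of~\eqref{eq:swap}, and regard each resulting factor as a multiedge with one leg. For $\omega^{(0)}_1$ such a leg carries $\cS-1$ instead of $\cS$. In a stable term every vertex has at least one leg.

\begin{lemma}\label{lem:lead}
Let $2g-2+n>0$.
\begin{enumerate}[\upshape(a)]
\item $\omega^{\vee,(g)}_n-(-1)^n\omega^{(g)}_n$ depends only on $dx$, $dy$, and the members of $\omega$ of order less than $2g-2+n$.
\item As a form in $z_1$, $\omega^{\vee,(g)}_n$ is the differential of a meromorphic function plus a linear combination of the forms $\omega^{(h)}_m(z_1,\dots)$, $(h,m)\ne(0,1)$, and their derivatives in the other arguments.
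\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a multiedge $e$, let $\chi_e$ be the order of its differential plus the power of $\hbar$ taken from the operators $\cS$ on its legs. Then $\chi_e\ge0$. If the vertex $i$ has $\ell_i$ legs, counting the powers of $\hbar$ gives $2g-2+n=\sum_e\chi_e+\sum_i(\ell_i-1)$. So no differential of order greater than $2g-2+n$ occurs. If one of order $2g-2+n$ occurs, then all $\ell_i=1$ and each $\cS$ is replaced by $1$. By connectedness there is then a single multiedge, and it contributes $(-1)^n\omega^{(g)}_n$.

(b) The terms of $dy_1\sum_k\partial_{y_1}^k[u_1^k]$ with $k\ge1$ are exact. The term with $k=0$ comes from the graphs with a single leg at the first vertex, with $\cS$ replaced by $1$ on this leg.
\end{proof}

\subsection{Loop equations}

\begin{lemma}\label{lem:loop}
If $\omega$ is regular at a zero $c$ of $dy$, then $\omega^\vee$ satisfies the loop equations at $c$.
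\end{lemma}

\begin{proof}
Let $\sigma$ be the deck transformation of $y$ at $c$, and put $\Tr f(z)=f(z)+f(\sigma z)$. Call $f$ \emph{good} if $\Tr f$ is holomorphic at $c$, in which case it is a holomorphic function of $y$. Any function with at most a simple pole at $c$ is good, and $\partial_y$ preserves good functions because it commutes with $\Tr$. Hence $\cF_yF$ is good whenever the coefficients of $F$ are holomorphic at $c$.

Since $x$ is a local coordinate at $c$ and $\omega$ is regular there, $V_{n+1}$ and $x_0V_{n+1}$ are holomorphic in $z_0$ at $c$. By~\eqref{eq:swapdisc} and Proposition~\ref{prop:formal}(c), both $W^\vee_{n+1}$ and $Q^\vee_n$ are good in $z_0$.

Consider near $(c,c)$ the function
\[
\Tr_z\Tr_{z'}W^\vee_{n+2}(z,z',z_{\set n})-\frac{2W^\vee_n(z_{\set n})}{(y(z)-y(z'))^2}.
\]
It has no poles along $z=c$ and $z'=c$, because $W^\vee_{n+2}$ is good. It has no poles along $z'=z$ and $z'=\sigma z$, by Proposition~\ref{prop:formal}(a). So it is holomorphic. Its restriction to $z'=z$ is $2\Tr Q^\vee_n+2W^\vee_{n+2}(z,\sigma z,z_{\set n})$. Therefore $W^\vee_{n+2}(z,\sigma z,z_{\set n})$ is holomorphic at $c$.

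It remains to pass to connected correlators. The function $\Tr_zW^\vee_{n+1}(z,z_{\set n})$ is a sum over the subsets $I\subseteq\set n$. Each summand is $W^\vee_{n-|I|}(z_{\set n\setminus I})$ times the generating series of the expressions~\eqref{eq:lle} for $\omega^\vee$ in the variables $(z,z_I)$, divided by $dy\prod_{i\in I}dy_i$. The same holds for $W^\vee_{n+2}(z,\sigma z,z_{\set n})$, with~\eqref{eq:qle} and $dy^2\prod_{i\in I}dy_i$. By induction on $n$, the expression~\eqref{eq:lle} divided by $dy$ and the expression~\eqref{eq:qle} divided by $dy^2$ are holomorphic at $c$, as required.
\end{proof}

\subsection{Poles of \texorpdfstring{$dx$ and $dy$}{dx and dy}}\label{sec:poles}

\begin{lemma}\label{lem:poles}
Let $\omega$ be regular at a point $c$ of type $(r,s)$.
\begin{enumerate}[\upshape(a)]
\item If $r+s\le0$, then $\omega^\vee$ is regular at $c$.
\item If $(r,s)=(0,1)$, then $\omega^\vee$ satisfies at $c$ the local condition for $(\Sigma,y,x)$.
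\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ be a local coordinate centered at $c$, and consider the first vertex, with the variables $(z,u)$. In the loops at this vertex write $B$ as $\frac{dz\,dz'}{(z-z')^2}$ plus a holomorphic form. The loops that carry $\frac{dz\,dz'}{(z-z')^2}-\frac{dx\,dx'}{(x-x')^2}=d\,d'\log\frac{z-z'}{x-x'}$ sum up to the factor
\begin{equation}
L=\exp\bigg(\frac12\int_1\int_1d\,d'\log\frac{z-z'}{x-x'}\bigg)=\frac{\hbar u\sqrt{\partial_xz^+\,\partial_xz^-}}{z^+-z^-},
\qquad z^\pm=e^{\pm\hbar u\partial_x/2}z.
\end{equation}
Every other multiedge, apart from $\omega^{(0)}_1$, is holomorphic at $c$ in the legs attached to this vertex. We expand it in a Taylor series in these legs. Then $\sum_k\partial_y^k[u^k]$ acts on a sum of terms, each of which depends on $(z,u)$ as $\frac{dx}{dy}\frac Lu$ times a product of factors
\begin{equation}\label{eq:factors}
u^{2k+1}\partial_x^{2k}y\quad(k\ge1),\qquad u^{2k+1}\partial_x^{2k}\frac\theta{dx}\quad(k\ge0),
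\end{equation}
where the $\theta$ are holomorphic $1$-forms.

(a) Put $w=-(r+s)\ge0$. Give $z^ju^k$ the weight $j-ks$, and give a series the least weight of its monomials. Then $u\partial_x$ raises the weight by at least $w$, and $\partial_y^k[u^k]$ does not lower it. The weight of $u^2\partial_xy$ is $w$, and that of $u\theta/dx$ is at least $w+1$. So all factors~\eqref{eq:factors} have weight at least $w$. The same is true for $L-1$, which is a series without constant term in the quantities $(\hbar u)^k\partial_x^{k+1}z/\partial_xz$, $k\ge1$.

A stable term contains at least one of the factors~\eqref{eq:factors} or $L-1$, and $\frac{dx}{dy}\frac1u$ has weight $r$. So the term has weight at least $r+w=-s$. After multiplication by $dy$ we get a form with at most a simple pole at $c$. Its residue is zero by Lemma~\ref{lem:lead}(b).

(b) Let $\res_cdx=1/\alpha$ and choose $z=e^{\alpha x}$. Then $\partial_x=\alpha z\partial_z$ and $z^\pm=e^{\pm\alpha\hbar u/2}z$, so $L=1/\cS(\alpha\hbar u)$. Each factor~\eqref{eq:factors} vanishes at $z=0$ and cancels the simple pole of $dx/dy$, while $\partial_y$ preserves holomorphic functions. Hence only the term with no such factors can be singular. By connectedness it occurs only for $n=1$, and modulo holomorphic functions we get
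\[
\sum_{g\ge0}\hbar^{2g}\frac{\omega^{\vee,(g)}_1}{dy}\equiv-\cF_y\frac1{u\,\cS(\alpha\hbar u)}=-\frac1{\cS(\alpha\hbar\partial_y)}\,x,
\]
since $\cF_y(u^{k-1})=\partial_y^kx$ for $k\ge0$. This is condition~\eqref{eq:vital} for $(\Sigma,y,x)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\omega$ satisfy LogTR on $(\Sigma,x,y)$. By Proposition~\ref{prop:formal}(a), $\omega^\vee=\Sw\,\omega$ is a system on $(\Sigma,y,x)$. Its stable members have vanishing $\mathfrak A$-periods by Lemma~\ref{lem:lead}(b). The system $\omega$ is regular outside $P$, and $P$ is disjoint from $P^\vee$. So Lemmas~\ref{lem:loop} and~\ref{lem:poles} show that $\omega^\vee$ satisfies the local conditions at the points of $P^\vee$ and is regular outside $P\cup P^\vee$.

It remains to show that $\omega^\vee$ is regular at each $c\in P$. Let $\chi\ge1$, and assume by induction that its stable members of order less than $\chi$ have no pole along $z_1=c$. Let $\beta$ be the system on $(\Sigma,y,x)$ obtained from $\omega^\vee$ by replacing all members of order at least $\chi$ by zero. It is regular at $c$. By Lemmas~\ref{lem:loop} and~\ref{lem:poles}(b), with $x$ and $y$ exchanged, $\Sw^\vee\beta$ satisfies the local condition at $c$.

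The system $\Sw^\vee\omega^\vee$ satisfies this condition as well, because it equals $\omega$ by Proposition~\ref{prop:formal}(b). By Lemma~\ref{lem:lead}(a), the systems $\Sw^\vee\omega^\vee$ and $\Sw^\vee\beta$ agree in the orders below $\chi$, and for $2g-2+n=\chi$ they differ by $(-1)^n\omega^{\vee,(g)}_n$. By Lemma~\ref{lem:unique} this difference has no pole along $z_1=c$. This finishes the induction, so $\omega^\vee$ satisfies LogTR on $(\Sigma,y,x)$. \qed

\end{document}
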